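\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\IP}{\mathrm{IP}}
\newcommand{\RW}{\mathrm{RW}}
\newcommand{\var}{\mathrm{var}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}
\title{Spectral gap for shuffling piles of unequal sizes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
Place a pile of cards, of arbitrary size, at each vertex of a weighted graph.
When an edge rings, its two piles are shuffled together and dealt back. We show
that two marked cards always have the same spectral gap as one, and that this
remains true when the graph is replaced by a linear hypergraph. We deduce that
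the whole deck has the spectral gap of one card, provided that at most three
vertices of the $2$-core lie on edges of the $2$-core joining two piles of size
larger than one. These are new cases of Caputo's hypergraph version of Aldous's
conjecture. They are exact for every deck size and allow small and large blocks
together. We do not prove the full conjecture.
\end{abstract}

\section{Introduction}
\subsection{Caputo's conjecture}
A deck of $N$ cards occupies the positions $1,\dots,N$. Each set $B$ of
positions has a rate $w_B\ge 0$, and we call $B$ a {\it block} if $w_B>0$. In
the {\it block shuffle}, the cards in $B$ are put in uniformly random order at
rate $w_B$. Let $\lambda_{\IP}$ be the spectral gap of this chain. One marked
card is itself a Markov chain, and so is a pair of marked cards. Call their
gaps $\lambda_{\RW}$ and $\lambda_2$. Then
$\lambda_{\IP}\le\lambda_2\le\lambda_{\RW}$.

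\medskip\noindent
{\bf Problem} (Caputo; see \cite{akp,bc}). Prove that
$\lambda_{\IP}=\lambda_{\RW}$ for all rates.

\medskip\noindent
{\bf Discussion.} For blocks of size two this is Aldous's conjecture. It was
proved for complete graphs in \cite{ds}, for trees in \cite{hj}, asymptotically
for boxes by Morris \cite{m} and by Starr and Conomos \cite{sc}, and for all
graphs by Caputo, Liggett and Richthammer \cite{clr}. For larger blocks,
Bristiel and Caputo \cite{bc} treated rates that depend only on $|B|$. Alon,
Kozma and Puder \cite{akp} treated blocks that consist of a fixed set and at
most two further points, blocks of size at least $N-1$, and certain trees of
blocks; see also \cite{z}. The general problem is listed as open in
\cite{ap,cqs}. We know of no general proof even of
$\lambda_2=\lambda_{\RW}$.

\subsection{Results}
Partition the positions into at least two {\it piles}. Following \cite{cqs},
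call the partition {\it compatible} if every block either lies inside a pile or
is a union of two or more piles. Blocks of the second kind are {\it outer}.
Call a compatible partition {\it linear} if any two outer blocks have at most
one pile in common.

\begin{theorem}\label{two}
If there is a linear partition into piles, then $\lambda_2=\lambda_{\RW}$.
\end{theorem}

There is no condition on the rates, on the sizes of the piles, or on the blocks
inside a pile. One example is a two-way table with any number of cards in each
cell, whose rows and columns are shuffled at arbitrary rates.

Another example is the {\it pile shuffle} on a connected weighted graph $G$.
Vertex $x$ holds $m_x\ge1$ cards, and each edge gives a block consisting of its
two piles. Call an edge {\it heavy} if both of its piles have at least two
cards. The {\it $2$-core} of $G$ is what remains when vertices of degree one
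are deleted, one at a time, for as long as possible.

\begin{theorem}\label{deck}
Suppose that the heavy edges of the $2$-core of $G$ meet at most three
vertices. Then the pile shuffle on $G$ satisfies
$\lambda_{\IP}=\lambda_{\RW}$.
\end{theorem}

Taking all $m_x=1$ gives the theorem of \cite{clr}, whose octopus inequality we
use. The proof of Theorem \ref{two} does not use that inequality.

\medskip\noindent
{\bf Remark:} These results fall short of Caputo's conjecture. Theorem
\ref{two} concerns only two cards, and Theorem \ref{deck} does not cover every
pile shuffle. Several ingredients come from earlier work. The induction in
Lemma \ref{step} is that of \cite{hj,m}, and eliminating a vertex by network
reduction is from \cite{clr}. The extension of the latter to disjoint blocks
meeting at one position is in \cite{akp}, and our pruning of leaves is close to
the results on trees there. Comparing a particle system with one particle in
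modified masses is also the strategy of \cite{ks}. Diagonalizing conditional
expectations by degree, as in Lemma \ref{three}, goes back at least to
\cite{ccl}. The main new step is the combination of Lemmas \ref{remove} and
\ref{triangle}.

\medskip\noindent
{\bf Connection to exclusion.} Color $k$ cards red, where $1\le k\le N-1$, and
record the number of red cards in each pile. This is an exclusion process with
capacity $m_x$ at $x$, in which an edge redistributes its particles according
to a hypergeometric law. Its gap is $\lambda_{\RW}$ for $k=2$ on every graph,
and for every $k$ on the graphs of Theorem \ref{deck}.

\section{Background}
Write $\pi(i)=j$ if card $i$ is in position $j$. Let $P_B$ be the operator that
averages a function over all permutations of the positions in $B$. It is an
orthogonal projection, and $P_BP_A=P_AP_B=P_B$ if $A\subset B$. The generator
of the block shuffle is $-L$, where
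\[
L=\sum_B w_B(I-P_B).
\]
All inner products use counting measure. The spectral gap is the least
eigenvalue of $L$ on functions with sum zero.

We use one standard fact about marginals \cite{hj,m}. If $Lf=\mu f$, and $L$ is
any linear combination of permutations of positions, then the marginal
\begin{equation}\label{marg}
h(j)=\sum_{\pi:\,\pi(i)=j}f(\pi)
\end{equation}
satisfies $Lh=\mu h$ as a function of the position of card $i$.

Let $V$ be the set of piles of a compatible partition, and let $m_x$ be the
size of pile $x$. We regard outer blocks as subsets of $V$. For masses
$u:V\to[0,\infty)$ and a function $g:V\to\R$, put $u(B)=\sum_{x\in B}u_x$ and
\[
\var^u_B(g)=\min_{t\in\R}\sum_{x\in B}u_x(g_x-t)^2
=\frac1{u(B)}\sum_{\{x,y\}\subset B}u_xu_y(g_x-g_y)^2,
\qquad
\D^u(g)=\sum_{B\ \mathrm{outer}}w_B\,\var^u_B(g).
\]
Thus
\[
\D^m(g)=\sum_{\{x,y\}}c_{xy}(g_x-g_y)^2,
\qquad c_{xy}=\sum_{B\ni x,y}w_B\frac{m_xm_y}{m(B)} .
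\]
This is the Dirichlet form of one card, for functions that are constant on
piles. Write $c_z=\sum_{x\ne z}c_{xz}$. Let $\lambda$ be the largest constant
such that
\begin{equation}\label{poin}
\D^m(g)\ge\lambda\,\var^m_V(g)\qquad\mbox{for all }g .
\end{equation}
Then $\lambda_{\RW}\le\lambda$. If $\lambda=0$ there is nothing to prove, so we
assume $\lambda>0$. In particular every $c_z$ is positive.

Let $\tau_{ij}$ be the transposition of positions $i$ and $j$. For Theorem
\ref{deck} we need two known inequalities between quadratic forms on functions
of the deck. The first is the spectral gap of random transpositions \cite{ds}:
for every set $B$ of positions,
\begin{equation}\label{rt}
\sum_{\{i,j\}\subset B}(I-\tau_{ij})\ge|B|\,(I-P_B).
\end{equation}
The second is the octopus inequality \cite[Theorem 2.3]{clr}: for a position
$v$ and numbers $a_i\ge0$, $i\ne v$,
\begin{equation}\label{oct}
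\Big(\sum_i a_i\Big)\sum_i a_i(I-\tau_{vi})\ge\sum_{i<j}a_ia_j(I-\tau_{ij}).
\end{equation}

\section{Main results}
Call a function {\it pile-invariant} if it is unchanged by permuting positions
within piles. We first show that no other functions need to be considered.

\begin{proposition}\label{inv}
Every eigenfunction of $L$ with eigenvalue less than $\lambda$ is
pile-invariant. In particular $\lambda_{\RW}=\lambda$.
\end{proposition}

\begin{proof}
Fix a pile $x$, let $P_x$ be its averaging operator, and let $d_x$ be the total
rate of the outer blocks containing $x$. Applying (\ref{poin}) to the indicator
of $x$ gives
\[
\lambda\Big(1-\frac{m_x}N\Big)\le\sum_{B\ni x}w_B\Big(1-\frac{m_x}{m(B)}\Big)
\le d_x\Big(1-\frac{m_x}N\Big),
\]
so $\lambda\le d_x$. Every block is contained in pile $x$, contains it, or is
disjoint from it. Hence $P_x$ commutes with $L$. On the kernel of $P_x$ we have
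$P_B=0$ for every outer block $B\ni x$, so $L\ge d_x\ge\lambda$ there.
Therefore $Lf=\mu f$ with $\mu<\lambda$ forces $(I-P_x)f=0$. For functions of
one card, this and (\ref{poin}) give $\lambda_{\RW}\ge\lambda$.
\end{proof}

If one card is held in pile $z$, then a second card sees the masses $m-e_z$,
where $e_z$ is the indicator of $z$. The spectral gap for these masses can be
less than $\lambda$, and the next lemma bounds the loss. For an outer block
$B\ni z$, let $r_B$ be the $m$-weighted average of $g$ over $B\setminus\{z\}$.
Put
\[
c_{zB}=w_B\,\frac{m_z\,(m(B)-m_z)}{m(B)},\qquad
R_z(g)=\min_{t\in\R}\sum_{B\ni z}c_{zB}\,(t-r_B)^2 .
\]
Note that $\sum_{B\ni z}c_{zB}=c_z$.

\begin{lemma}\label{remove}
For every pile $z$ and every $g:V\to\R$,
\[
\D^{m-e_z}(g)+\frac1{m_z}R_z(g)\ge\lambda\,\var_V^{m-e_z}(g).
\]
\end{lemma}

\begin{proof}
Let $m^0$ equal $m$ off $z$ and $0$ at $z$. Let $B\subset V$ contain $z$ and at
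least one other pile, write $b=m(B)$, and define $r_B$ as above. For $s\ge0$,
\begin{equation}\label{add}
\var_B^{m^0+se_z}(g)=\var_B^{m^0}(g)+\frac{s\,(b-m_z)}{s+b-m_z}\,(g_z-r_B)^2 .
\end{equation}
Comparing $s=m_z-1$ with $s=m_z$ gives
\begin{equation}\label{mix}
\var_B^{m-e_z}=\kappa_B\,\var_B^m+(1-\kappa_B)\,\var_B^{m^0},
\qquad \kappa_B=\frac{m_z-1}{m_z}\cdot\frac b{b-1}.
\end{equation}
Put $\kappa=\kappa_V$. Then $\kappa_B\ge\kappa$ and $1-1/m_z\le\kappa\le1$.
Since $\var^m_B\ge\var_B^{m^0}$, and blocks that miss $z$ are unaffected,
\[
\D^{m-e_z}\ge\kappa\,\D^m+(1-\kappa)\,\D^{m^0}.
\]
Let $\tilde g$ be obtained from $g$ by replacing $g_z$ with the minimizer $t$
in the definition of $R_z(g)$. By (\ref{add}) and (\ref{poin}),
\begin{equation}\label{schur}
\D^{m^0}(g)+R_z(g)=\D^m(\tilde g)\ge\lambda\,\var^m_V(\tilde g)
\ge\lambda\,\var_V^{m^0}(g).
\end{equation}
Add $\kappa$ times (\ref{poin}) to $1-\kappa$ times (\ref{schur}), and use
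(\ref{mix}) with $B=V$. This gives
\[
\D^{m-e_z}(g)+(1-\kappa)R_z(g)\ge\lambda\,\var_V^{m-e_z}(g).
\]
The lemma follows because $1-\kappa\le1/m_z$.
\end{proof}

The factor $1/m_z$ cancels the $m_z$ possible positions of the held card. The
remaining error is controlled by an inequality on three points.

\begin{lemma}\label{triangle}
Let $c_{12},c_{13},c_{23}\ge0$ and $h\in\R^3$. For $z\in\{1,2,3\}$ let $x,y$
denote the other two indices. Then, with $0/0=0$,
\[
\sum_z\frac{c_{xz}c_{yz}}{c_{xz}+c_{yz}}\,(h_x-h_y)^2
\le\sum_z c_{xy}\,(h_x-h_y)^2 .
\]
\end{lemma}

\begin{proof}
By continuity we may assume that the three weights are positive. Let $\ell$ be
the Laplacian matrix of the weighted triangle and let $D$ be its diagonal. The
right side is $\ip h{\ell h}$. Completing the square in $h_z$ gives
\[
c_{xz}(h_z-h_x)^2+c_{yz}(h_z-h_y)^2
=\frac{c_{xz}c_{yz}}{c_{xz}+c_{yz}}(h_x-h_y)^2+\frac{(\ell h)_z^2}{D_{zz}} .
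\]
Summing over $z$ shows that the left side of the lemma equals
$2\ip h{\ell h}-\ip h{\ell D^{-1}\ell h}$. The matrix
$A=D^{-1/2}\ell D^{-1/2}$ has trace $3$ and spectrum in $[0,2]$, and $0$ is an
eigenvalue. Its other two eigenvalues are therefore at least $1$. Hence
$A^2\ge A$, that is, $\ell D^{-1}\ell\ge\ell$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{two}]
Suppose that $F\ne0$ is a function of two cards, with sum zero, such that
$LF=\mu F$ and $\mu<\lambda$. Exchanging the names of the two cards commutes
with $L$, so we may assume that $F$ is symmetric or antisymmetric. By
Proposition \ref{inv}, $F$ is a function $F(x,z)$ of the piles containing the
cards. If $m_z=1$, set $F(z,z)=0$. Write $F_z=F(\cdot,z)$.

The marginals of $F$ have sum zero and satisfy $Lh=\mu h$. Since
$\mu<\lambda_{\RW}$, they vanish. So $F_z$ has mean zero for the masses
$m-e_z$, and
\begin{equation}\label{norm}
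\|F\|^2=\sum_z m_z\,\var_V^{m-e_z}(F_z).
\end{equation}
The quantity $\ip F{(I-P_B)F}$ is the sum of the squared deviations of $F$ from
its averages over the orbits of the permutations of $B$. It vanishes if $B$ is
inside a pile. For an outer block, separate the orbits with one card in $B$
from the orbit with both cards in $B$. This gives
\begin{equation}\label{energy}
\ip F{LF}=2S+\sum_{B\ \mathrm{outer}}w_BJ_B,
\end{equation}
where
\[
S=\sum_{B\ \mathrm{outer}}w_B\sum_{z\notin B}m_z\,\var_B^m(F_z),\qquad
J_B=\min_{t\in\R}\sum_{x,z\in B}m_z(m_x-\delta_{xz})\,(F(x,z)-t)^2 .
\]

\medskip\noindent
{\bf Case 1:} $F$ is antisymmetric. Then $F(z,z)=0$, and the minimum defining
$J_B$ is attained at $t=0$. Hence $J_B\ge\sum_{z\in B}m_z\var_B^m(F_z)$. Also,
$F_z$ has mean zero for the masses $m$. By (\ref{energy}) and (\ref{poin}),
\[
\ip F{LF}\ge\sum_z m_z\D^m(F_z)\ge\lambda\sum_zm_z\var^m_V(F_z)=\lambda\|F\|^2,
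\]
a contradiction.

\medskip\noindent
{\bf Case 2:} $F$ is symmetric. Allowing $t$ to depend on $z$ gives
$J_B\ge\sum_{z\in B}m_z\var_B^{m-e_z}(F_z)$. Combine this with one copy of $S$
in (\ref{energy}), and then apply Lemma \ref{remove} and (\ref{norm}):
\begin{equation}\label{key}
\ip F{LF}\ge S+\sum_zm_z\D^{m-e_z}(F_z)\ge\lambda\|F\|^2+S-\sum_zR_z(F_z).
\end{equation}
It remains to show that $\sum_zR_z(F_z)\le S$.

Call a set of three piles {\it free} if no outer block contains it. By
linearity, two piles lie together in at most one outer block. So if $x,y\in B$
are distinct and $z$ is a third pile, then $\{x,y,z\}$ is free exactly when
$z\notin B$. Therefore
\begin{equation}\label{S}
S=\sum_z\ \sum_{\{x,y\}:\,\{x,y,z\}\ \mathrm{free}}
m_z\,c_{xy}\,\big(F(x,z)-F(y,z)\big)^2 .
\end{equation}

Next fix $z$. The sets $B\setminus\{z\}$, for outer blocks $B\ni z$, are
disjoint, and $r_B$ is the average of $F_z$ over $B\setminus\{z\}$ with the
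weights $c_{xz}/c_{zB}$. If $x$ and $y$ come from two different such sets, then
$\{x,y,z\}$ is free. By Jensen's inequality,
\begin{equation}\label{R}
R_z(F_z)=\sum_{\{B,C\}}\frac{c_{zB}c_{zC}}{c_z}(r_B-r_C)^2
\le\sum_{\{x,y\}:\,\{x,y,z\}\ \mathrm{free}}\frac{c_{xz}c_{yz}}{c_z}
\big(F(x,z)-F(y,z)\big)^2,
\end{equation}
where the first sum is over pairs of distinct outer blocks containing $z$.

We compare (\ref{S}) with the sum of (\ref{R}) over $z$, one free set
$\{x,y,z\}$ at a time. Put
\[
h_x=F(y,z),\qquad h_y=F(x,z),\qquad h_z=F(x,y).
\]
These are well defined because $F$ is symmetric. We have
$F(x,z)-F(y,z)=h_y-h_x$, and likewise for the other two choices of the
distinguished pile. Since $c_z\ge c_{xz}+c_{yz}$, the free set contributes at
most the left side of Lemma \ref{triangle} to the sum of (\ref{R}). Since all
masses are at least $1$, it contributes at least the right side to (\ref{S}).
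Thus $\sum_zR_z(F_z)\le S$, and (\ref{key}) contradicts $\mu<\lambda$.
\end{proof}

We now pass to the whole deck, starting with three piles.

\begin{lemma}\label{three}
A pile shuffle with three piles, each of size at least two, has
$\lambda_{\IP}=\lambda$.
\end{lemma}

\begin{proof}
By Proposition \ref{inv} we may work with pile-invariant functions. Let $A_x$
be the set of cards in pile $x$, and let $Q_x$ be conditional expectation given
$A_x$. Let $w_x\ge0$ be the rate of the edge opposite to $x$. Then $L=W-K$,
where $W=\sum_xw_x$ and $K=\sum_xw_xQ_x$. The proof of Proposition \ref{inv}
shows that $\lambda\le W$.

For a set $T$ of cards let $\phi_{T,x}=\mathbf 1\{T\subset A_x\}$, and let
$\F_k$ be the span of these functions with $|T|\le k$. Every function of $A_x$
lies in $\F_N$, so the range of $K$ is contained in $\F_N$. If $|T|=k$ and
$y\ne x$, then
\[
Q_y\phi_{T,x}=p^{(k)}_{xy}\,\mathbf 1\{T\cap A_y=\emptyset\}
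=p^{(k)}_{xy}\sum_{T'\subset T}(-1)^{|T'|}\phi_{T',y},
\qquad
p^{(k)}_{xy}=\binom{m_x}k\Big/\binom{N-m_y}k,
\]
with $p^{(k)}_{xy}=0$ for $k>m_x$. Hence $K$ preserves each $\F_k$, and
\begin{equation}\label{Mk}
K\phi_{T,x}\equiv\sum_yM^{(k)}_{yx}\phi_{T,y}\pmod{\F_{k-1}},
\end{equation}
where $M^{(k)}_{xx}=w_x$ and $M^{(k)}_{yx}=(-1)^kw_y\,p^{(k)}_{xy}$ for
$y\ne x$. The numbers $p^{(k)}_{xy}$ are nonincreasing in $k$. So for $k\ge2$
the entries of $M^{(k)}$ are bounded in absolute value by those of the
nonnegative matrix $M^{(2)}$. All eigenvalues of $M^{(k)}$ then have modulus at
most the Perron eigenvalue $\rho$ of $M^{(2)}$.

We claim that $\rho\le W-\lambda$. Take $T=\{1,2\}$, and let $\mathcal H$ be
the space of functions of the form $g(x)+g'(y)$, where $x$ and $y$ are the
piles of cards $1$ and $2$. Suppose that $\sum_xu_x\phi_{T,x}\in\mathcal H$. By
symmetrizing we may take $g=g'$. Then $g(x)+g(y)=0$ whenever $x\ne y$, so $g=0$
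because there are three piles. Every pile can hold both cards, so $u=0$. Thus
the three functions $\phi_{T,x}$ are independent modulo $\mathcal H$.

The span of $\mathcal H$ and these three functions is $K$-invariant, and $K$
acts on its quotient by $\mathcal H$ as $M^{(2)}$. Since $K$ is symmetric, it
has a two-card eigenfunction with eigenvalue $\rho$ that is orthogonal to
$\mathcal H$, and hence to the constants. Theorem \ref{two} gives
$W-\rho\ge\lambda$, as claimed.

Finally, suppose that $f\ne0$ has sum zero and $Lf=\mu f$ with $\mu<\lambda$.
Then $Kf=(W-\mu)f$ with $W-\mu>0$, so $f\in\F_N$. Let $k$ be minimal with
$f\in\F_k$. The functions in $\F_1$ with sum zero are spanned by one-card
eigenfunctions with eigenvalues at least $\lambda$, so $k\ge2$. By (\ref{Mk}),
the action of $K$ on $\F_k/\F_{k-1}$ is a quotient of a direct sum of copies of
$M^{(k)}$. So $W-\mu$ is an eigenvalue of $M^{(k)}$. It follows that
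$W-\mu\le\rho\le W-\lambda$, a contradiction.
\end{proof}

The reduction to three piles needs a second kind of edge. For distinct piles
$x$ and $y$ define
\[
U_{xy}=\Big(\frac1{m_x}+\frac1{m_y}\Big)(I-P_{x\cup y}),\qquad
T_{xy}=\frac1{m_xm_y}\sum_{i\in x,\ j\in y}(I-\tau_{ij}).
\]
Both operators preserve the pile-invariant functions, and both have one-card
Dirichlet form $(g_x-g_y)^2$. For pile-invariant $f$ and any positions
$i\in x$, $j\in y$,
\begin{equation}\label{TU}
\ip f{(I-\tau_{ij})f}=\ip f{T_{xy}f}\ge\ip f{U_{xy}f}.
\end{equation}
The inequality is (\ref{rt}) for $B=x\cup y$. It is an equality if $x=\{i\}$,
since then $(m_y+1)P_{x\cup y}f=f+\sum_{j\in y}\tau_{ij}f$.

A {\it system} is a partition into piles together with an operator
\[
L=\sum_{\{x,y\}}(a_{xy}T_{xy}+b_{xy}U_{xy}),
\]
where $a_{xy},b_{xy}\ge0$ and the conductances $c_{xy}=a_{xy}+b_{xy}$ form a
connected graph. Define $\lambda$ by (\ref{poin}) for these conductances, with
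$\lambda=\infty$ if there is only one pile. Call the system {\it good} if every
eigenvalue of $L$ on the pile-invariant functions with sum zero is at least
$\lambda$. A system with one pile is good, since it has no nonzero function of
this kind.

\begin{lemma}\label{step}
Let $L$ be a system, and let $L'$ be a system whose piles are obtained by
deleting one position $v$. Suppose that $L'$ is good, that
$\lambda'\ge\lambda$, and that $\ip f{L'f}\le\ip f{Lf}$ for every function $f$
of the whole deck that is invariant for the piles of $L$. Then $L$ is good.
\end{lemma}

\begin{proof}
Let $f\ne0$ be pile-invariant with sum zero, and let $Lf=\mu f$.

\medskip\noindent
{\bf Case 1:} Some marginal (\ref{marg}) is nonzero. It is constant on piles,
has sum zero, and has eigenvalue $\mu$. So $\mu\ge\lambda$.

\medskip\noindent
{\bf Case 2:} All marginals vanish. For each card $i$, let $f_i$ be the
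restriction of $f$ to $\{\pi:\pi(i)=v\}$. This is a function of the other $N-1$
cards. It has sum zero and is invariant for the piles of $L'$. Hence
\[
\mu\|f\|^2\ge\ip f{L'f}=\sum_i\ip{f_i}{L'f_i}\ge\lambda\sum_i\|f_i\|^2
=\lambda\|f\|^2 .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{deck}]
The pile shuffle is a system with $a=0$. By Proposition \ref{inv} it is enough
to show that it is good. We delete positions one at a time, checking the two
inequalities of Lemma \ref{step} at each step, until we reach a good system.

First suppose that $z$ has degree one. Delete a position $v$ of pile $z$, and
keep the rates $w$. If this empties the pile, delete $z$ and its edge. Since
$P_{B\setminus\{v\}}\ge P_B$, we have $L'\le L$. Only one outer block contains
$z$, so $R_z=0$, and Lemma \ref{remove} gives $\lambda'\ge\lambda$. Repeating
this step reduces $G$ to its $2$-core, with the piles of the $2$-core
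unchanged.

Let $H$ be the set of vertices that meet a heavy edge of the $2$-core, so that
$|H|\le3$. By the equality case of (\ref{TU}), we may replace $U_{xy}$ with
$T_{xy}$ on every edge that is not heavy. Now $b_{xy}=0$ unless $x,y\in H$. As
long as there are at least two piles and some pile $z$ is not in $H$, we delete
a position $v$ of $z$ as follows.

\medskip\noindent
{\bf Case 1:} $m_z\ge2$. Keep all the coefficients $a$ and $b$. By the first
equality in (\ref{TU}), $\ip f{L'f}=\ip f{Lf}$. The conductances are unchanged
and $\var_V^{m-e_z}\le\var_V^m$, so $\lambda'\ge\lambda$.

\medskip\noindent
{\bf Case 2:} $m_z=1$. Delete $z$, keep $b$, and set
$a'_{xy}=a_{xy}+a_{xz}a_{yz}/c_z$. Choose one position $i_x$ in each remaining
pile. Applying (\ref{oct}) with weight $a_{xz}$ at $i_x$, and using (\ref{TU}),
gives $\ip f{L'f}\le\ip f{Lf}$. The new one-card form is the minimum of the old
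one over $g_z$. So $\lambda'\ge\lambda$, as in (\ref{schur}).

\medskip
Neither step changes $b$ or the piles in $H$. The process ends either with a
single pile, which is good, or with exactly the piles of $H$. In the second
case replace every $T_{xy}$ with $U_{xy}$. This leaves $\lambda$ unchanged, and
by (\ref{TU}) it does not increase the quadratic form on pile-invariant
functions. The result is a pile shuffle with two or three piles, each of size
at least two. With two piles its only block is the whole deck, so it is good.
With three piles it is good by Lemma \ref{three}.
\end{proof}

\noindent
{\bf Remark:} Linearity is used only in (\ref{S}) and (\ref{R}). When two
blocks share several piles, the bound on $R_z$ involves triples that lie inside
a block, and $S$ need not contain a matching term. This is where the argument
stops for general hypergraphs.

\begin{thebibliography}{99}
\bibitem{akp} Alon, G., Kozma, G. and Puder, D. (2025). On the Aldous--Caputo
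spectral gap conjecture for hypergraphs. {\em Math. Proc. Cambridge Philos.
Soc. 179}, 259--298.

\bibitem{ap} Alon, G. and Puder, D. (2026). Aldous-type spectral gaps in
unitary groups. Preprint, arXiv:2603.00353.

\bibitem{bc} Bristiel, A. and Caputo, P. (2024). Entropy inequalities for
random walks and permutations. {\em Ann. Inst. Henri Poincar\'e Probab. Stat.
60}, 54--81.

\bibitem{clr} Caputo, P., Liggett, T.M. and Richthammer, T. (2010). Proof of
Aldous' spectral gap conjecture. {\em J. Amer. Math. Soc. 23}, 831--851.

\bibitem{cqs} Caputo, P., Quattropani, M. and Sau, F. (2026). Aldous' spectral
gap phenomena in stochastic exchange models. Preprint, arXiv:2609.10450.

\bibitem{ccl} Carlen, E., Carvalho, M.C. and Loss, M. (2003). Determination of
the spectral gap for Kac's master equation and related stochastic evolution.
{\em Acta Math. 191}, 1--54.

\bibitem{ds} Diaconis, P. and Shahshahani, M. (1981). Generating a random
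permutation with random transpositions. {\em Z. Wahrsch. Verw. Geb. 57},
159--179.

\bibitem{hj} Handjani, S. and Jungreis, D. (1996). Rate of convergence for
shuffling cards by transpositions. {\em J. Theor. Prob. 9}, 983--993.

\bibitem{ks} Kim, S. and Sau, F. (2024). Spectral gap of the symmetric
inclusion process. {\em Ann. Appl. Prob. 34}.

\bibitem{m} Morris, B. (2008). Spectral gap for the interchange process in a
box. {\em Electron. Commun. Probab. 13}, 311--318.

\bibitem{sc} Starr, S. and Conomos, M. (2008). Asymptotics of the spectral gap
for the interchange process on large hypercubes. arXiv:0802.1368.

\bibitem{z} Zhu, H. (2026). Universal Pl\"ucker positivity and the Octopus
inequality. Preprint, arXiv:2609.03746.
\end{thebibliography}
\end{document}
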